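\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\size}[1]{\left|#1\right|}
\newcommand{\hc}{Hall's Condition}
\newcommand{\HI}[1]{\ensuremath{\mathcal{H}(#1)}}

\title{Hall's Condition for Latin Rectangles with Holes:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hilton and Vaughan extended Ryser's Theorem to latin rectangles with at most one hole in each column, by showing that such a rectangle can be completed to a latin square exactly when it satisfies \hc. We give a short proof, in which all the holes are filled by a single application of Hall's marriage theorem.

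They also showed that it is NP-hard to decide the completability of a partial latin square that is promised to satisfy \hc. We deduce this in a few lines from the NP-completeness of the problem without the promise.
\end{abstract}

\section{Introduction} \label{sec:introduction}

A partial latin square of order $n$, on the symbols $1, \dots, n$, is \emph{completable} if its empty cells can be filled so as to give a latin square. When the filled cells make up a rectangle, Ryser showed that completability can be decided by counting.

\begin{theorem} \emph{(Ryser, 1951 \cite{ryser})} Let $1 \le r, s \le n$, and suppose that the filled cells of a partial latin square $P$ of order $n$ are precisely the cells of its upper left $r \times s$ rectangle. Then $P$ is completable if and only if every symbol occurs in $P$ at least $r+s-n$ times. \label{ryser} \end{theorem}

Hilton and Johnson \cite{hj1, hj2} introduced a condition that makes sense whatever the shape of the filled region, and that is equivalent to Ryser's for rectangles. We describe it in the notation of \cite{hv}. A symbol is \emph{missing} from a row or column if it does not occur there. A filled cell \emph{supports} only the symbol it contains, and an empty cell \emph{supports} the symbols that are missing from both its row and its column. An \emph{independent set for $\sigma$} is a set of cells, in distinct rows and distinct columns, all of which support the symbol $\sigma$. For a set $T$ of cells, we write $\alpha(\sigma, T)$ for the greatest size of an independent set for $\sigma$ contained in $T$. \emph{\hc}\ asks that the inequality
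\begin{equation*}
\size{T} \le \sum_{\sigma=1}^n \alpha(\sigma, T), \tag*{\HI{T}}
\end{equation*}
should hold for every $T$.

Every completable square satisfies \hc\ (Lemma~\ref{necessary}). Cropper asked about the converse, and Goldwasser refuted it with the square in Figure~\ref{goldwasser} (see \cite{bghj, hv}). The converse does hold for some shapes. Bobga and Johnson proved it for a rectangle with one cell left empty (see \cite{bghj, hv}), and Hilton and Vaughan went on to prove the following, which is the main subject of this paper.

\begin{figure}
\[
\begin{array}{|c|c|c|c|c|c|} \hline
1 & 2 & 3 & 4 & 5 & 6 \\ \hline
3 & 6 & 1 & 2 & 4 & 5 \\ \hline
5 & 4 & 2 & 6 & 3 & 1 \\ \hline
2 & 5 & & & & \\ \hline
4 & 1 & & & & \\ \hline
6 & 3 & & & & \\ \hline
\end{array}
\qquad\qquad
\begin{array}{|c|c|c|c|} \hline
4,6 & 1,3 & 1,6 & 3,4 \\ \hline
5,6 & 3,5 & 2,6 & 2,3 \\ \hline
4,5 & 1,5 & 1,2 & 2,4 \\ \hline
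\end{array}
\]
\caption{Goldwasser's square (left), and the symbols supported by its twelve empty cells (right).} \label{goldwasser}
\end{figure}

\begin{theorem} \emph{(Hilton and Vaughan, 2011 \cite[Theorem 3]{hv})} Let $1 \le r, s \le n$, and let $P$ be a partial latin square of order $n$ with no filled cell outside its upper left $r \times s$ rectangle $R$. Suppose that each column of $R$ has at most one empty cell. Then \hc\ is necessary and sufficient for $P$ to be completable. \label{main} \end{theorem}

We call the empty cells of $R$ \emph{holes}. The proof in \cite{hv}, which is the only one known to us, begins with an exact formula for certain of the numbers $\alpha(\sigma, T)$, and then constructs three fillings. The first fills enough holes to meet Ryser's inequalities, and is found by analysing the cuts of a network. The second fills every hole, and is found by the marriage theorem. The third is obtained by merging these two with the Dulmage--Mendelsohn Theorem, and is completed by Theorem~\ref{ryser}.

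We shall obtain the final filling directly, as a perfect matching in one bipartite graph. Instead of asking where the scarce symbols should be added, we ask where \emph{every} symbol missing from a row should go: either into a hole, or to the right of $R$, where there is room for $n-s$ copies of it. The marriage condition for this assignment can be read straight off \hc. We use the same two families of inequalities as Hilton and Vaughan, and our graph shares its row--symbol vertices with their network, but no flows, no merging and no formula for $\alpha$ are needed.

The other principal result of \cite{hv} concerns the following promise problem.

\begin{problem} Given a partial latin square that is known to satisfy \hc, determine whether it has a completion. \label{promise} \end{problem}

\begin{theorem} \emph{(Hilton and Vaughan, 2011 \cite[Theorem 7]{hv})} Problem~\ref{promise} is NP-hard. \label{hard} \end{theorem}

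They prove this by encoding a hypergraph colouring problem. Their construction also shows that L-shaped squares are hard, and gives a new proof of Colbourn's theorem that the problem without the promise is NP-complete. We do not recover these by-products. We take Colbourn's theorem as known, and show that the promise can then be added without any gadgets.

Section~\ref{sec:preliminaries} collects the background results. Theorem~\ref{main} is proved in Section~\ref{sec:ryser}, and Theorem~\ref{hard} in Section~\ref{sec:complexity}.

\section{Preliminaries} \label{sec:preliminaries}

The easy half of Theorem~\ref{main} is well known, and holds for any shape.

\begin{lemma} A completable partial latin square satisfies \hc. \label{necessary} \end{lemma}

\begin{proof} Fix a completion and a set $T$ of cells. The cells of $T$ that hold $\sigma$ in the completion form an independent set for $\sigma$ in the original square, so there are at most $\alpha(\sigma, T)$ of them. Summing over $\sigma$ gives \HI{T}. \end{proof}

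For the other half we need the marriage theorem. We write $N(A)$ for the set of neighbours of a set $A$ of vertices.

\begin{theorem} \emph{(P. Hall, 1935 \cite{phall})} A bipartite graph whose two sides have the same size has a perfect matching if and only if $\size{A} \le \size{N(A)}$ for every subset $A$ of the first side. \label{marriage} \end{theorem}

The remaining three theorems are used only in Section~\ref{sec:complexity}. A square matrix is \emph{doubly stochastic} if its entries are non-negative and each row and column sums to $1$.

\begin{theorem} \emph{(Birkhoff, 1946 \cite{birkhoff})} Every doubly stochastic matrix is a convex combination of permutation matrices. \label{birkhoff} \end{theorem}

\begin{theorem} \emph{(Khachiyan, 1979 \cite{khachiyan})} It can be decided in polynomial time whether a system of linear inequalities with integer coefficients has a real solution. \label{lp} \end{theorem}

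\begin{theorem} \emph{(Colbourn, 1984 \cite{colbourn})} It is NP-complete to decide whether an arbitrary partial latin square is completable. \label{colbourn} \end{theorem}

\section{The extension of Ryser's Theorem} \label{sec:ryser}

In the graph below, a \emph{token} of $\sigma$ stands for one occurrence of $\sigma$ in the last $n-s$ columns. Spare tokens are absorbed by \emph{dummy} vertices, which forces a matching to use all the holes. Padding of this kind is a standard device in transversal theory (see e.g.\ \cite{mirsky}).

\begin{proof}[Proof of Theorem~\ref{main}] By Lemma~\ref{necessary}, we need only show that if $P$ satisfies \hc\ then it is completable. Put $k = n-s$. Let $H$ be the set of all $rn$ cells in the top $r$ rows, let $B$ be the set of holes, and put $t = \size{B}$.

Let $X$ be the set of pairs $(i, \sigma)$ such that $i \le r$ and $\sigma$ is missing from row $i$. A row has as many missing symbols as empty cells, so $\size{X} = t + rk$. Take a set $Y$ of $nk$ tokens, $k$ for each symbol, and a set $D$ of $(n-r)k$ dummies. Form a bipartite graph $G$ with sides $X \cup D$ and $B \cup Y$, each of size $t + nk$, as follows:
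\begin{itemize}
\item join each pair $(i, \sigma) \in X$ to the holes in row $i$ that support $\sigma$, and to the $k$ tokens of $\sigma$;
\item join each dummy to every token.
\end{itemize}

\begin{claim} $G$ has a perfect matching. \end{claim}

Let $A \subseteq X \cup D$, and let $J = N(A) \cap B$. By Theorem~\ref{marriage}, it is enough to show that $\size{A} \le \size{N(A)}$.

\medskip
\noindent\emph{Case 1: $A$ contains no dummy.} Let $a_\sigma$ be the number of rows $i$ with $(i, \sigma) \in A$, and let $S$ be the set of symbols with $a_\sigma > 0$. In these $a_\sigma$ rows, $\sigma$ is missing and every hole that supports $\sigma$ belongs to $J$, so the cells of $H - J$ that support $\sigma$ all lie in the last $k$ columns. An independent set for $\sigma$ in $H-J$ therefore has at most $k$ cells in these rows, and at most $r - a_\sigma$ in the others. Using this bound for $\sigma \in S$, and the trivial bound $r$ for $\sigma \notin S$, we get from \HI{H-J} that
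\[ rn - \size{J} \le \sum_{\sigma=1}^n \alpha(\sigma, H-J) \le rn - \size{A} + k\size{S}. \]
Hence $\size{A} \le \size{J} + k\size{S} = \size{N(A)}$.

\medskip
\noindent\emph{Case 2: $A$ contains a dummy.} Now $N(A) = J \cup Y$. If a hole of $B - J$ lies in row $i$ and supports $\sigma$, then $(i, \sigma) \in X - A$. So $\alpha(\sigma, B-J)$ is at most the number of pairs in $X - A$ with symbol $\sigma$, and \HI{B-J} gives
\[ t - \size{J} \le \sum_{\sigma=1}^n \alpha(\sigma, B-J) \le \size{X - A} \le t + nk - \size{A}. \]
Hence $\size{A} \le \size{J} + nk = \size{N(A)}$, and the Claim is proved.

\medskip
Fix a perfect matching of $G$. Each hole is matched to a pair $(i, \sigma)$; write $\sigma$ in that hole. Every hole receives a symbol that it supports, holes in the same row receive different symbols, and no column has two holes. So the result is a partial latin square $Q$ whose filled cells are precisely those of $R$. If $\sigma$ is still missing from row $i \le r$, then $(i, \sigma)$ was matched to one of the $k$ tokens of $\sigma$. Thus $\sigma$ is missing from at most $k$ of the top $r$ rows, and occurs in $Q$ at least $r - k = r+s-n$ times. By Theorem~\ref{ryser}, $Q$ is completable, and hence so is $P$. \end{proof}

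Even the appeal to Ryser's Theorem can be removed, because the same matching tells us how to fill the last $k$ columns of $H$. We use only K\"onig's theorem \cite{konig} that a $d$-regular bipartite multigraph splits into $d$ perfect matchings, which follows from Theorem~\ref{marriage} by induction on $d$.

Allot $k$ dummies to each of the bottom $n-r$ rows, and allot each pair $(i, \sigma)$ to row $i$. Every row then has exactly $k$ vertices that are matched to tokens. For each such vertex, join its row to the symbol of its token. This gives a $k$-regular bipartite multigraph between rows and symbols, which splits into perfect matchings $M_1, \dots, M_k$. For $i \le r$, write in cell $(i, s+j)$ of $Q$ the partner of row $i$ in $M_j$. We obtain an $r \times n$ latin rectangle. Finally, as in M. Hall \cite{mhall}, join each column to the symbols missing from it. This graph is $(n-r)$-regular, and its decomposition into perfect matchings supplies the remaining rows.

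\section{Complexity} \label{sec:complexity}

The idea for Theorem~\ref{hard} is to find a property that lies between completability and \hc, and that can be tested in polynomial time. A \emph{fractional completion} of $P$ is a list of doubly stochastic $n \times n$ matrices $F_1, \dots, F_n$, whose sum is the all-ones matrix, such that $F_\sigma$ is zero on every cell that does not support $\sigma$. A completion gives a fractional completion, by taking $F_\sigma$ to be the permutation matrix that records the positions of $\sigma$. The use of such arrays (triply stochastic matrices) in the completion problem goes back to Cruse; see \cite{jorsj}. The next lemma is close in spirit to \cite[Theorem 14]{hv}, which verifies \hc\ using one particular choice of weights.

\begin{lemma} A partial latin square with a fractional completion satisfies \hc. \label{fractional} \end{lemma}

\begin{proof} Let $T$ be a set of cells. By Theorem~\ref{birkhoff}, $F_\sigma$ is a convex combination of permutation matrices, which we may assume all have positive coefficients. The ones of each of these form an independent set for $\sigma$, so at most $\alpha(\sigma, T)$ of them lie in $T$. The entries of $F_\sigma$ in $T$ therefore total at most $\alpha(\sigma, T)$. Summing over $\sigma$ gives \HI{T}. \end{proof}

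Let $P_0$ be Goldwasser's square. As Figure~\ref{goldwasser} shows, each empty cell supports two symbols, and each symbol is supported by the four empty cells in the two rows and two columns from which it is missing. So $P_0$ has a fractional completion, with $F_\sigma$ equal to $1$ on the cells containing $\sigma$ and to $\frac12$ on the empty cells supporting $\sigma$. Hence $P_0$ satisfies \hc.

On the other hand, $P_0$ is not completable. A $4$ in cell $(4,3)$ forces $5$, $1$, $3$ in cells $(6,3)$, $(6,4)$, $(4,4)$ in turn, and leaves nothing for $(4,6)$. A $6$ in cell $(4,3)$ forces $5$, $3$, $1$ in cells $(5,3)$, $(5,4)$, $(4,4)$ in turn, and leaves nothing for $(4,5)$.

\begin{proof}[Proof of Theorem~\ref{hard}] Let $P$ be any partial latin square, of order $n$ say. Its fractional completions are the solutions of a system of $O(n^3)$ linear constraints in $n^3$ variables, with coefficients $0$ and $\pm 1$. By Theorem~\ref{lp} we can decide in polynomial time whether one exists. If so, output $P$, which satisfies \hc\ by Lemma~\ref{fractional}. If not, then $P$ is incompletable, and we output $P_0$.

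In both cases the output satisfies \hc, and is completable if and only if $P$ is. This is a polynomial-time reduction from the NP-complete problem of Theorem~\ref{colbourn} to Problem~\ref{promise}. \end{proof}

\section{Concluding remarks}

The proof of the Claim places no restriction on the positions of the holes. The hypothesis on columns was used only afterwards, to ensure that two holes in one column do not receive the same symbol. So Theorem~\ref{main} remains true with any number of holes in a column, provided that no two of them support a common symbol. In this generality, $P$ is completable exactly when $G$ has a perfect matching. Since $G$ has $O(n^2)$ vertices, this also gives a polynomial-time test.

Hilton and Vaughan ask whether \hc\ is sufficient when the holes form a $2 \times t$ rectangle. Our argument does not settle this, since the matching may put the same symbol in both holes of a column.

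\end{document}
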